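# Pure p-wave superfluidity of Fermi atoms in spinor Bose–Fermi mixtures up to the magnon instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polar spin-1 condensate favors triplet over singlet pairing of the fermions immersed in it. We include the back reaction of the fermions on the phonons and magnons and analyze the resulting Eliashberg equations at weak coupling, with error bounds that are uniform up to the stability boundary. We obtain in closed form the threshold for the s-wave state and show that beyond it no solution of the coupled nonlinear s- and p-wave equations has a singlet component. The p-wave channel leads all higher partial waves. At the magnon instability its critical temperature is $T_p\simeq0.0604\,(E_F/u)\exp[-\pi\sqrt{3/(8u)}]$, up to an explicit phonon factor, where $u$ is the dimensionless spin coupling. This is exponentially higher than the result without back reaction, $\ln(E_F/T_p)\sim1/[u\ln(1/u)]$.

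## I. INTRODUCTION

Superfluids with p-wave pairing can support topologically protected quasiparticles, which makes them candidates for robust quantum information processing [1]. In an atomic gas, the necessary attraction can be mediated by a Bose–Einstein condensate. For polarized fermions, Efremov and Viverit found the resulting BCS exponent [2]. Kinnunen, Wu, and Bruun included retardation and self-energy effects numerically, with the condensate unaffected by the fermions [3].

For unpolarized fermions the singlet channel has to be suppressed. Matsyshyn *et al.* showed that the magnons of a polar spin-1 condensate repel singlet pairs and attract triplet pairs [4]. Gorbar *et al.* solved the s-wave gap equation of this system numerically [5]. For the couplings they considered, they found no solution for repulsive fermions and a threshold for attractive ones. They gave no formula for the threshold, and both works treat the condensate modes as undressed.

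Dressing is known to enhance pairing near phase separation in scalar mixtures [6,7]. Soft modes were also considered for two-component condensates [8] and for uncondensed bosons in two dimensions [9]. Several ideas used below come from other fields. Son showed that a massless Landau-damped boson gives a $T_c$ exponential in the inverse square root of the coupling [10]. The prefactor for quark matter, including a self-energy factor of the type found below, was derived in Refs. [11]. For metals, the analogous problem and its crossover to BCS pairing were studied in Refs. [12,13], and pairing by ferromagnetic fluctuations in Refs. [14]. A repulsive massless boson is known to produce a pairing threshold [15].

Here we solve the competition between s- and p-wave pairing in the spinor mixture throughout its weak-coupling stability region. The main step is to bound the retarded gap equations from both sides by a solvable square-well problem. This yields the s-wave threshold, the absence of an s-wave admixture, and the p-wave critical temperature. All these results are derived, with error estimates, for the Eliashberg equations stated in Sec. III.

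Section II defines the model, and Sec. III contains the gap equations and their reduction. The s-wave and p-wave states are treated in Secs. IV and V. Section VI gives the conclusions.

## II. MODEL

We set $\hbar=k_B=1$ and use the Hamiltonian density of Ref. [5],

$$
\begin{aligned}
\mathcal H={}&-\sum_m\Psi_m^\dagger\frac{\nabla^2}{2M_B}\Psi_m+\frac{c_0}{2}:\!\hat n_B^2\!:+\frac{c_2}{2}:\!\mathbf F^2\!:\\
&-\sum_a f_a^\dagger\Big(\frac{\nabla^2}{2M_F}+\mu\Big)f_a+\frac{g_F}{2}:\!\hat n_F^2\!:+\frac\alpha2\hat n_B\hat n_F+\frac\beta2\mathbf S\cdot\mathbf F .
\end{aligned}\tag{1}
$$

Here $\mathbf F$ is the boson spin density and $\mathbf S=f^\dagger\boldsymbol\sigma f$. The condensate has density $n_B$ and is polar along $z$.

In Bogoliubov theory the density susceptibility at Matsubara frequency $\nu$ is

$$\chi_\rho=\frac{2n_B\epsilon_q}{\nu^2+\epsilon_q(\epsilon_q+2c_0n_B)},\qquad \epsilon_q=\frac{q^2}{2M_B}.$$

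The susceptibility $\chi_\sigma$ of $F_x$ or $F_y$ follows from $c_0\to c_2$. The induced interaction is

$$-W_\rho-\tfrac12W_\sigma(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y),\qquad W_\rho=\tfrac14\alpha^2\chi_\rho,\quad W_\sigma=\tfrac12\beta^2\chi_\sigma,$$

in agreement with Refs. [4,5]. The attraction is therefore $W_\rho-W_\sigma$ for the singlet, $W_\rho+W_\sigma$ for the $S_z=0$ triplet, and $W_\rho$ for the $S_z=\pm1$ triplets.

We include the back reaction in the random-phase approximation, subtracting $\alpha^2\Pi/4$ from $\chi_\rho^{-1}$ and $\beta^2\Pi/4$ from $\chi_\sigma^{-1}$. We use the quasiclassical polarization

$$\Pi=2N_F[1-z\arctan(1/z)],\qquad z=\frac{|\nu|}{v_Fq},\qquad N_F=\frac{M_Fk_F}{2\pi^2}.$$

From now on frequencies and temperatures are measured in units of $4E_F$, unless $E_F$ is written explicitly. With $y=q/2k_F$ and $r=M_F/M_B$, the dressed interactions are

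$$
w_i\equiv N_FW_i=\frac{3\gamma_i/2}{y^2+\delta_i+h_i(|\nu|/y)},\qquad h_i(z)=u_iz\arctan\frac1z+\frac{z^2}{r^2},\tag{2}
$$

where $i=\rho,\sigma$ and

$$
\begin{aligned}
u_\rho&=\frac{N_F\alpha^2n_BM_B}{2k_F^2},&\gamma_\rho&=\frac{u_\rho}{3},&\delta_\rho&=\frac{c_0n_BM_B}{k_F^2}-u_\rho,\\
u_\sigma&=\frac{N_F\beta^2n_BM_B}{2k_F^2},&\gamma_\sigma&=\frac{2u_\sigma}{3},&\delta_\sigma&=\frac{c_2n_BM_B}{k_F^2}-u_\sigma .
\end{aligned}\tag{3}
$$

The uniform mixture is locally stable for $\delta_i>0$. At $\beta^2=2c_2/N_F$ the parameter $\delta_\sigma$ vanishes and a transverse magnetization sets in. We call this the magnon instability. For sodium, $c_2\ll c_0$, so it precedes the density instability when $\alpha\sim\beta$.

The partial waves of the interaction on the Fermi surface are

$$
\lambda^i_l(\nu)=3\gamma_i\int_0^1\frac{P_l(1-2y^2)\,y\,dy}{y^2+\delta_i+h_i(|\nu|/y)},\qquad 
\lambda_l^i(0)=\gamma_iX^i_l,\quad X_l^i=3Q_l(1+2\delta_i).\tag{4}
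$$

Here $Q_l$ is the Legendre function of the second kind. Explicitly, $X_0=\frac32\ln(1+1/\delta)$ and $X_1=(1+2\delta)X_0-3$. We also write

$$u=u_\sigma,\qquad \kappa=\sqrt{\gamma_\sigma},\qquad \zeta=N_Fg_F\simeq\frac{2k_Fa_F}{\pi},\qquad \Lambda=\lambda^\rho_0+\lambda^\sigma_0,\qquad \eta=\Lambda(0).$$

We assume that $r$ is fixed, $|\alpha/\beta|$ is bounded, $0<\delta_i\le1$, and

$$\varepsilon=\eta+\sqrt u\,\ln(1/u)\ll1 .\tag{5}$$

Note that $u=O(\eta)$. Since $\eta$ grows only as $u\ln(1/\delta_i)$, this condition allows exponentially small $\delta_i$. Positive constants $c$, $C$ and those in $O(\cdot)$ are independent of $u_i$, $\delta_i$, $\zeta$, and $T$.

## III. GAP EQUATIONS

Let $\phi(\hat{\mathbf k},\omega_n)$ be the even-frequency pairing field of $(\mathbf k\uparrow,-\mathbf k\downarrow)$. Its even part in $\hat{\mathbf k}$ is the singlet and its odd part is the $S_z=0$ triplet. The Eliashberg equations on the Fermi surface read

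$$
\begin{aligned}
\tilde\omega(\hat{\mathbf k},\omega_n)&=\omega_n+\pi T\sum_m\big\langle w_\rho\,\mathcal G(\hat{\mathbf k}',\omega_m)+w_\sigma\,\mathcal G(-\hat{\mathbf k}',\omega_m)\big\rangle,\\
\phi(\hat{\mathbf k},\omega_n)&=\pi T\sum_m\big\langle (w_\rho-\zeta)\,\mathcal F(\hat{\mathbf k}',\omega_m)-w_\sigma\,\mathcal F(-\hat{\mathbf k}',\omega_m)\big\rangle,
\end{aligned}\tag{6}
$$

with $(\mathcal G,\mathcal F)=(\tilde\omega,\phi)/\sqrt{\tilde\omega^2+|\phi|^2}$. The brackets denote the average over $\hat{\mathbf k}'$, and $w_i$ is taken at $y=|\hat{\mathbf k}-\hat{\mathbf k}'|/2$ and $\nu=\omega_n-\omega_m$. The argument $-\hat{\mathbf k}'$ appears because a magnon flips the spin. The function $\tilde\omega$ is odd in frequency. We set $\phi=0$ for $|\omega_n|>1$, so $\zeta$ is the contact coupling at this cutoff.

### A. Linearized s- and p-wave gap equations

Write $\omega_n=2\pi Tt_n$, with $t_n=n+\frac12$ and $d_n=1/t_n$. Let $n=0,\dots,M$ label the positive frequencies below the cutoff. For $f_n=\phi_n/Z_n$, linearization gives

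$$Z_nf_n=\sum_md_mV_{nm}f_m,\qquad V_{nm}=\tfrac12[V(\omega_n-\omega_m)+V(\omega_n+\omega_m)],$$

$$Z_n=1+d_n\Big[\tfrac12\Lambda(0)+\sum_{j=1}^n\Lambda(2\pi Tj)\Big]\in[1,1+\eta].$$

The kernels of the two channels are

$$V_s=\lambda_0^\rho-\lambda_0^\sigma-\zeta,\qquad V_p=\lambda_1^\rho+\lambda_1^\sigma .$$

The normal state is stable in a channel when the quadratic form

$$\mathcal E[f]=\sum_nd_nZ_nf_n^2-\sum_{n,m}d_nd_mV_{nm}f_nf_m\tag{7}$$

is positive definite. The critical temperature is the supremum of the temperatures at which this fails.

We need three properties of $\lambda_l^i$ and drop the index $i$ while deriving them. The function $h$ satisfies $0\le zh'\le2h$ and $h\ge cuz$. For $z\le1$ it also satisfies $h\le Cz$.

First, $\tau=h/y^2$ decreases with $y$, and $|d\ln\tau/d\ln y|\ge2$. Hence, for all $l$,

$$|\nu\,\partial_\nu\lambda_l|\le6\gamma\int_0^1\frac{dy}{y}\frac{\tau}{(1+\tau)^2}\le3\gamma .\tag{8}$$

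Second, $h/(A+h)\le Cz/A$ for $A=y^2+\delta\le2$. This gives

$$|\lambda_l(\nu)-\lambda_l(0)|\le C\gamma\nu\int_0^1\frac{dy}{(y^2+\delta)^2}\le C\gamma\nu\,\delta^{-3/2}.\tag{9}$$

Third, for $l=0,1$ and $c\delta^{3/2}\le\nu\le1$,

$$|\lambda_l(\nu)-\gamma\ln(1/\nu)|\le C\gamma\ln(1/u).\tag{10}$$

Indeed, $h\ge cuz$ implies $\lambda_0\le\gamma\ln[1+1/(cu\nu)]$. For the lower bound, keep only $y\ge\nu^{1/3}$ and use $(y^2+B)^{-1}\ge y^{-2}-By^{-4}$ with $B=\delta+C\nu/y$. This gives $\lambda_0\ge\gamma\ln(1/\nu)-C\gamma$. Finally, $0\le\lambda_0-\lambda_1\le3\gamma$ by Eq. (4).

### B. Reduction to a square-well problem

Write $V_{nm}=V(\omega_{\max(n,m)})+R_{nm}$. For $n\neq m$, put $s=t_{\min}/t_{\max}$. Equation (8) gives

$$|R_{nm}|\le Cu\ln\frac1{1-s}\le \frac{Cus}{\sqrt{1-s}} .$$

The row sums are bounded:

$$\sum_{m\ne n}d_m|R_{nm}|\le Cu\Big[\sum_{j=1}^n\frac{1}{\sqrt{t_nj}}+\sum_{j\ge1}\frac{t_n}{(t_n+j)^{3/2}\sqrt j}\Big]\le4Cu .$$

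By the Schur test, these terms contribute $O(u)\|f\|^2$ to Eq. (7), where $\|f\|^2=\sum d_nf_n^2$. The diagonal term is $R_{nn}=\frac12[V(0)-V(\omega_n)]+O(u)$. We absorb it into

$$\tilde Z_n=Z_n-\tfrac12d_n[V(0)-V(\omega_n)]=1+O(\eta).\tag{11}$$

The odd-frequency kernel $\frac12[V(\omega_n-\omega_m)-V(\omega_n+\omega_m)]$ consists only of terms of these two types. Its norm is $O(\eta)$, so it causes no instability.

Next, let $x_n=\sum_{m=n}^Md_m$ and $x_{M+1}=0$. Regard each sequence as a step function that takes its $n$th value on $(x_{n+1},x_n)$. The total length is

$$L=x_0=\ln\frac{2e^{\gamma_E}}{\pi T}+O(T),\tag{12}$$

where $\gamma_E$ is Euler's constant. On the $n$th step,

$$x=\ln(1/\omega_n)+O(d_n),\qquad d_n\le Ce^{x-L}.$$

The form (7) extends to all of $L^2(0,L)$ without changing its positivity, because functions with zero mean on every step contribute only to the positive first term. Thus

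$$
\mathcal E=\int_0^L\tilde Zf^2dx-\iint V\big(\omega(\min(x,x'))\big)f(x)f(x')\,dx\,dx'+O(u)\|f\|^2 .\tag{13}
$$

For $l=0,1$ we have $X_l^i=\frac32\ln(1/\delta_i)+O(1)$ and $X_l^i\ge c$. Equations (9) and (10) then give $\lambda^i_l(\omega(x))=\gamma_i\min(x,X^i_l)+v_i(x)$, where

$$|v_i|\le C\gamma_i\ln(1/u_i)\quad(x\le X_l^i),\qquad |v_i|\le C\gamma_ie^{-(x-X_l^i)}\quad(x>X_l^i).$$

Introduce $\Phi(x)=\int_x^Lf$, extended by zero beyond $L$. For any function $k$,

$$\iint k(\min(x,x'))f(x)f(x')=-2\int k\,\Phi\Phi' .$$

Omitting $v_i$, setting $\tilde Z=1$, and integrating by parts, we obtain

$$
\mathcal E_0[\Phi]=\int_0^L(\Phi'^2-U\Phi^2)\,dx+\zeta\Phi(0)^2,\qquad
U=\gamma_\rho\,\theta(X^\rho_l-x)\pm\gamma_\sigma\,\theta(X^\sigma_l-x).\tag{14}
$$

The s wave has $l=0$ and the lower sign. The p wave has $l=1$, the upper sign, and no $\zeta$ term.

Each omitted term is at most $\varepsilon\int\Phi'^2+\varepsilon^{-1}\int v_i^2\Phi^2$. To bound its tail, average the inequality $\Phi(x)^2\le2\Phi(x')^2+2|x-x'|\int\Phi'^2$ over $X-c<x'<X$. This yields

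$$\int_X^\infty e^{-2(x-X)}\Phi^2\le C\Big(\int_0^X\Phi^2+\int\Phi'^2\Big).$$

Since $\gamma_i\ln^2(1/u_i)\le C\varepsilon^2$, we conclude that

$$|\mathcal E-\mathcal E_0|\le C\varepsilon\Big[\int\Phi'^2+\sum_i\gamma_i\int_0^{X_l^i}\Phi^2\Big].$$

Let $\mathcal E_0^\pm$ denote the form (14) with every attractive coupling multiplied by $1\pm C'\varepsilon$ and every repulsive one by $1\mp C'\varepsilon$. For a large enough constant $C'$,

$$(1-C\varepsilon)\,\mathcal E_0^+\le\mathcal E\le(1+C\varepsilon)\,\mathcal E_0^- .\tag{15}$$

*These bounds hold at every temperature, however small $\delta_i$ is within the range (5).*

By Sturm's theorem, $\mathcal E_0$ loses positivity when $L$ reaches the first zero of the solution of

$$\Phi''+U\Phi=0,\qquad\Phi(0)=1,\qquad\Phi'(0)=\zeta ,\tag{16}$$

with $\Phi'(0)=0$ for the p wave. This is the linear form of Son's flow equation [10], here with two masses.

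## IV. RESULTS FOR THE s-WAVE STATE

In this section $X_i$ stands for $X^i_0$.

### A. BCS limit

As a check, let $\alpha,\beta\to0$. Then $\Phi=1+\zeta x$, which vanishes at positive $x$ only for $\zeta<0$. Equation (12) gives the BCS result $T_s=(2e^{\gamma_E}/\pi)e^{-1/|\zeta|}$ in units of the cutoff.

### B. Threshold

Let $\Phi_*$ solve $\Phi''+U\Phi=0$ with $\Phi_*=1$ for $x\ge\max X_i$. Suppose that it is positive for $x\ge0$, and put $\zeta_*=\Phi_*'(0)/\Phi_*(0)$.

Logarithmic derivatives of solutions obey a first-order equation and cannot cross. For $\zeta\ge\zeta_*$, the solution of Eq. (16) therefore has no zero. For $\zeta<\zeta_*$, it either vanishes before $\max X_i$ or arrives there with negative slope and vanishes later. If $\Phi_*$ itself has a zero at some $x\ge0$, pairing occurs for every $\zeta$, and we set $\zeta_*=+\infty$.

When the magnon is the softer mode, $\delta_\sigma\le\delta_\rho$, matching at $x=X_\rho$ gives

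$$
\boxed{\;\zeta_*=-\frac{b+\kappa_1\tanh\kappa_1X_\rho}{1+(b/\kappa_1)\tanh\kappa_1X_\rho},\qquad b=\kappa\tanh\kappa(X_\sigma-X_\rho),\quad\kappa_1^2=\gamma_\sigma-\gamma_\rho .\;}\tag{17}
$$

For $\gamma_\rho>\gamma_\sigma$, the formula continues to imaginary $\kappa_1$ as long as $\Phi_*>0$.

Let $\zeta_\pm$ be the thresholds of $\mathcal E_0^\pm$. By Eq. (15), the s-wave channel is stable at all temperatures for $\zeta>\zeta_+$. It is unstable at low temperature for $\zeta<\zeta_-$.

Suppose in addition that $\alpha^2\le(2-c)\beta^2$, which includes the case $\alpha=\beta$ of Ref. [5]. Then $U\le0$ and

$$-\zeta_*=\min_{\Phi(0)=1}\int_0^\infty(\Phi'^2+|U|\Phi^2)\,dx>0 .$$

The passage to $\mathcal E_0^\pm$ changes $|U|$ by a factor $1+O(\varepsilon)$. Hence

$$\zeta_\pm=\zeta_*[1+O(\varepsilon)].\tag{18}$$

The linear instability implies a solution of the nonlinear equations. To see this, we use the spin-chain form of the free energy [16]. Put $(\mathcal G_n,\mathcal F_n)=(\cos\theta_n,\sin\theta_n)$, with $\theta_n=0$ for $n>M$. Define $\Lambda^-_{nm}=\frac12[\Lambda(\omega_n-\omega_m)-\Lambda(\omega_n+\omega_m)]\ge0$ and

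$$
H=-\sum_{n\le M}\Big(t_n+\sum_{m>M}\Lambda^-_{nm}\Big)\cos\theta_n-\frac12\sum_{n,m\le M}\big(\Lambda^-_{nm}\cos\theta_n\cos\theta_m+V_{s,nm}\sin\theta_n\sin\theta_m\big).
$$

This function has a minimum with all $\cos\theta_n\ge0$, and the stationarity conditions there are the isotropic Eqs. (6). Its Hessian at $\theta=0$ is $\mathcal E[t_n\theta_n]$. The minimum is therefore nontrivial whenever $\mathcal E$ has a negative direction.

Equation (17) has two simple limits. Far from the instability, $\kappa X_\sigma\ll1$, it becomes

$$\zeta_*\simeq\frac{u_\rho}{2}\ln\Big(1+\frac1{\delta_\rho}\Big)-u\ln\Big(1+\frac1{\delta_\sigma}\Big).\tag{19}$$

Reference [5] considers $^{40}$K–$^{23}$Na with $n_B=n_F=10^{14}\,\mathrm{cm}^{-3}$, $c_2/c_0=0.0625$, and $\alpha=\beta=0.3c_0$. These values give $u\approx3.5\times10^{-5}$ and $\zeta_*\approx-1.7\times10^{-4}$. The threshold is thus $a_F\approx-0.35$ Bohr radii.

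Close to the instability, $\kappa X_\rho\ll1\ll\kappa X_\sigma$, the threshold saturates at

$$\zeta_*\simeq-\kappa,\qquad\text{that is,}\qquad k_Fa_F\simeq-\pi\sqrt{u/6}.\tag{20}$$

It is now of first order in $|\beta|$ instead of second. The excluded range of attraction is parametrically wider than the undressed estimate $|\zeta_*|\sim u\ln(1/u)$.

### C. Absence of an s-wave admixture

The absence of a pure s-wave solution does not by itself exclude a singlet component inside the p-wave state. To address this, we keep the harmonics $l=0,1$ in Eq. (6), so that $w_i\to\lambda_0^i+3\lambda_1^i\,\hat{\mathbf k}\cdot\hat{\mathbf k}'$. This is the $s+p$ ansatz of Ref. [5] with $\mathbf d\parallel z$. The amplitudes may be complex and frequency dependent, and the orbital form of the p wave is arbitrary. For isotropic solutions the truncation is exact.

Take any solution and $n\ge0$. Pair the terms $\pm\omega_m$ in the first equation of (6). Since $|\mathcal G|\le1$ and the untruncated $w_i$ decreases with $|\nu|$,

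$$|\tilde\omega-\omega_n|\le4\pi T\sum_{m\ge0}[\Lambda(\omega_n-\omega_m)-\Lambda(\omega_n+\omega_m)]\le4\eta\,\omega_n .$$

In particular, $\mathcal G=1$ for $n>M$.

Introduce the vectors $\mathbf B=(\tilde\omega(\hat{\mathbf k}),\phi(\hat{\mathbf k}))$ and $\mathbf B'=(\tilde\omega(-\hat{\mathbf k}),-\phi(-\hat{\mathbf k}))$ in $\mathbb R\times\mathbb C$. Their unit vectors $\mathbf e$, $\mathbf e'$ obey

$$(\mathbf B-\mathbf B')\cdot(\mathbf e-\mathbf e')=\tfrac12(|\mathbf B|+|\mathbf B'|)\,|\mathbf e-\mathbf e'|^2 .$$

With subscripts $e$ and $o$ for the even and odd parts in $\hat{\mathbf k}$, this gives

$$\tilde\omega_o\mathcal G_o+\mathrm{Re}\,(\phi_e^*\mathcal F_e)\ge(1-4\eta)\,\omega_n\,(\mathcal G_o^2+|\mathcal F_e|^2).\tag{21}$$

By Eq. (6), $\phi_e$ is generated from $f_n=t_n\langle\mathcal F_e\rangle$ by the kernel $V_s$. Likewise, $\tilde\omega_o$ is generated from $\mathbf p_n=\sqrt3\,t_n\langle\hat{\mathbf k}\mathcal G_o\rangle$ by the odd-frequency kernel built from $\lambda_1^\rho-\lambda_1^\sigma$, whose norm is $O(\eta)$. Average Eq. (21) over $\hat{\mathbf k}$, sum over $n$, and apply Bessel's inequality to the right-hand side. The result is

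$$(1-4\eta)\|f\|^2-\sum_{n,m}d_nd_mV_{s,nm}f_n^*f_m+(1-C\eta)\|\mathbf p\|^2\le0 .$$

The first two terms are the form (7) with $Z_n$ replaced by $1-4\eta$. This form also obeys Eq. (15) once $C'$ is chosen large enough, so it is positive definite for $\zeta>\zeta_+$. Therefore $f=\mathbf p=0$ and $\phi_e=0$.

*For $\zeta>\zeta_+$, every solution of the coupled $s+p$ equations at every $T>0$ has zero singlet component. For $\zeta<\zeta_-$, an s-wave solution exists at low temperature.*

## V. RESULTS FOR THE p-WAVE STATE

In this section $X_i$ stands for $X_1^i$.

### A. Critical temperature throughout the stability region

For $\delta_\sigma\le\delta_\rho$, put $K=\sqrt{\gamma_\rho+\gamma_\sigma}$. If $KX_\rho\ge\pi/2$, the first zero of the solution of Eq. (16) is $L_p=\pi/2K$. Otherwise, define $\vartheta=\arctan[(K/\kappa)\tan KX_\rho]$ and $\Theta=\vartheta+\kappa(X_\sigma-X_\rho)$. Then

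$$
L_p=\begin{cases}X_\sigma+\kappa^{-1}\cot\Theta,&\Theta<\pi/2,\\[2pt]
X_\rho+\kappa^{-1}(\pi/2-\vartheta),&\Theta\ge\pi/2 .\end{cases}\tag{22}
$$

For $\delta_\sigma>\delta_\rho$ and $\alpha\ne0$, the labels $\rho$ and $\sigma$ are interchanged.

The kernel $\sum_i\gamma_i\min(x,x',X_i)$ is nonnegative and nondecreasing in both arguments. Dilating its nonnegative leading eigenfunction shows that its largest eigenvalue grows at least in proportion to $L$. A relative change $O(\varepsilon)$ of the couplings therefore changes $L_p$ by a relative amount $O(\varepsilon)$. Since also $L_p\ge1/\eta$, Eqs. (12) and (15) give

$$\ln(E_F/T_p)=L_p\,[1+O(\varepsilon)].\tag{23}$$

For $\kappa X_\sigma\ll1$, this reduces to $L_p\simeq1/V_p(0)$, the BCS law of Ref. [2] with the magnon term added. For $\kappa X_\rho\ll1$ and $\kappa X_\sigma\ge\pi/2$, it saturates at

$$L_0=\frac{\pi}{2\kappa}=\pi\sqrt{\frac{3}{8u}} .$$

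In the latter regime, the s-wave solution of Eq. (16) is $\cosh\kappa x+(\zeta/\kappa)\sinh\kappa x$ to leading order. The p wave thus has the higher critical temperature for $\zeta>-\kappa\coth(\pi/2)\approx-1.09\,\kappa$.

### B. Other pairing channels

Near the instability, the triplet partial waves share the same leading exponent, so they have to be compared separately. The functions $Q_l$ are positive and decrease with $l$ for arguments above one.

Fix small numbers $\tau_0$ and $y_0$, and choose $\nu_0$ such that $h\le\tau_0$ for $y\ge y_0$ and $\nu\le\nu_0$. Write $P_1\pm P_l=(1\pm P_l)-2y^2$ in Eq. (4). For $l\ge2$ and $\nu\le\nu_0$, we find

$$
\frac{\lambda_1\pm\lambda_l}{3\gamma}\ge(Q_0-Q_2)(1+2\delta+2\tau_0)-(Q_0-Q_1)(1+2\delta)-\frac{y_0^2}{\tau_0},
$$

where each difference of Legendre functions is evaluated at the argument that follows it. The function $Q_0-Q_2$ is uniformly continuous on $(1,5]$, and $Q_1-Q_2\ge c$ on $(1,3]$. Choosing first $\tau_0$ and then $y_0$ small gives $\lambda_1-|\lambda_l|\ge c\gamma$, uniformly in $l$ and $\delta$.

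Let $V'$ be the kernel of any even-frequency channel with $l\ge2$, or of the p wave with $S_z=\pm1$. Then $|V'|\le V_p-cu$ for $\nu\le\nu_0$. For $\nu>\nu_0$, both kernels are $O(u)$. The frequencies $\omega_n>\nu_0/2$ have total weight $\sum d_n\le C$.

Suppose that $\mathcal E'[f]\le0$ in such a channel, with $\|f\|=1$, and put $S=\sum d_n|f_n|$. Since $Z_n\ge1$ and $|V'|\le\eta$, we have $S^2\ge1/\eta$. For small $\eta$, it follows that

$$\mathcal E_p[\,|f|\,]\le\mathcal E'[f]-cuS^2+CuS<0 .$$

*Whenever any of these channels is unstable, the $S_z=0$ p wave is strictly unstable. For $\zeta>\zeta_+$, it is therefore the leading instability of the normal state.*

### C. Critical temperature at the magnon instability

We now determine the prefactor. Assume $\delta_\sigma\le e^{-2L_0/3}$ and a noncritical phonon, $\delta_\rho\ge cu$. Write $\gamma=\gamma_\sigma$ and $b_\nu=\pi u\nu/2$.

We have $h_\sigma(z)=\pi uz/2+O(z^2)$ and $h_\sigma\ge cuz$. Replacing the denominator in Eq. (4) by $y^2+b_\nu/y$ therefore produces an error of at most

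$$Cu\int_0^1\frac{(\delta_\sigma+\nu^2/y^2)\,y\,dy}{(y^2+b_\nu/y)^2}.$$

Rescaling $y$ by $b_\nu^{1/3}$ and evaluating the main integral, we obtain for $\nu\le u^2$

$$
\lambda_1^\sigma(\nu)=\gamma\Big[\ln\frac1{b_\nu}-3\Big]+O(u)\Big[(\nu/u^2)^{2/3}+\delta_\sigma(u\nu)^{-2/3}\Big].\tag{24}
$$

Define

$$a=\ln\frac2{\pi u}-3+\frac{\gamma_\rho}{\gamma}X_\rho=O\big(\ln(1/u)\big),\qquad\tilde L=L+a .$$

It suffices to consider $\tilde L\le L_0+2$. Put $V_p(\omega(x))=\gamma(x+a)+v(x)$ and $\bar x=2\ln(1/u)+C$. For $x\le\bar x$, Eq. (10) and $\lambda_0^\rho(0)=O(u\ln(1/u))$ give $|v|\le Cu\ln(1/u)$. For $x>\bar x$, Eqs. (9) and (24) and the bound $d_n\le Ce^{x-L}$ give

$$|v|\le Cu\big[e^{-2(x-\bar x)/3}+e^{-2(L-x)/3}\big].$$

The Hilbert–Schmidt norm of $v(\min(x,x'))$ is at most $(2L\int v^2)^{1/2}=O(\varepsilon_1)$, where $\varepsilon_1=u^{3/4}\ln^{3/2}(1/u)$.

In Eq. (11), the static terms cancel up to $O(u)$, because $|\Lambda-V_p|\le Cu$. This cancellation occurs because both transverse magnons enter the self-energy and the $S_z=0$ triplet kernel with equal weight. Using Eq. (8) in the remaining sum, we find

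$$\tilde Z=1+\Lambda(\omega_n)+O(u)=1+\gamma(x+a)+O\big(u\ln(1/u)\big).$$

Now set $\tilde x=x+a$ and extend the operator of the form (13) by the identity to $0<\tilde x<a$. The kernel $\gamma\min(\tilde x,\tilde x')$ on the added strip has norm $O(\gamma a^{3/2}\tilde L^{1/2})=O(\varepsilon_1)$. Up to $O(\varepsilon_1)$ in norm, we are left with

$$1+\gamma\tilde x-\gamma\min(\tilde x,\tilde x')\qquad\text{on }L^2(0,\tilde L).$$

The integral operator $\gamma\min(\tilde x,\tilde x')$ has eigenvalues $(\tilde L/L_0)^2/(2j+1)^2$, with $j\ge0$. Its leading eigenfunction is $\sin(\pi\tilde x/2\tilde L)$, for which $\langle\tilde x\rangle=\tilde L(\frac12+2/\pi^2)$.

For $\tilde L\le L_0/2$, the full operator is clearly positive. For larger $\tilde L$, the spectral gap is of order one and $\|\gamma\tilde x\|=O(\sqrt u)$. Perturbation theory then gives the lowest eigenvalue

$$1-\frac{\tilde L^2}{L_0^2}+\gamma\tilde L\,\frac{\pi^2+4}{2\pi^2}+O(\varepsilon_1).$$

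It changes sign at $\tilde L=L_0+(\pi^2+4)/16+O(\varepsilon_1/\sqrt u)$. Using Eq. (12) and restoring units, we arrive at

$$
\boxed{\;T_p=\mathcal A\,\frac{E_F}{u}\exp\Big[-\pi\sqrt{\frac3{8u}}+\frac{3\alpha^2}{2\beta^2}Q_1(1+2\delta_\rho)\Big]\Big[1+O\big(u^{1/4}\ln^{3/2}\tfrac1u\big)\Big],\;}\tag{25}
$$

$$\mathcal A=\frac{16}{\pi^2}\exp\Big(\gamma_E-3-\frac{\pi^2+4}{16}\Big)\approx0.0604 .$$

The frequency cutoff enters $L$ and $a$ with opposite signs and drops out. The mass ratio enters only through $u$ and $\delta_\rho$.

At the instability, $u=c_2n_BM_B/k_F^2$. Without back reaction, $\delta_\sigma$ would equal $u$ at the same $\beta$, and $\ln(E_F/T_p)$ would be of order $1/[u\ln(1/u)]$. The dressing reduces it to $1.92/\sqrt u$.

For the densities of Ref. [5], the instability lies at $\beta\approx1.67c_0$, where $u\approx1.1\times10^{-3}$. With $\alpha=0.3c_0$, the leading exponent drops from about $190$ to about $59$. At $\alpha=\beta=0.3c_0$, Eq. (23) gives an exponent of about $5\times10^3$, so $T_p$ lies far below the numerical estimate of Ref. [4]. None of these temperatures is observable. Equation (25) shows that the quantity to increase is $c_2n_BM_B/k_F^2$, with $\beta$ tuned to the instability.

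## VI. CONCLUSIONS

We have determined the conditions for pure p-wave pairing of fermions in a polar spin-1 condensate throughout the weak-coupling stability region. Equations (17) and (18) replace the numerical threshold of Ref. [5] by a closed formula with a controlled error. Beyond this threshold, no solution of the coupled $s+p$ equations contains a singlet component, and the $S_z=0$ p wave is the leading instability.

The softening of the magnons helps in two ways. It widens the range of attractive $g_F$ without an s-wave state from order $u\ln(1/u)$ to order $\sqrt u$. It also raises $T_p$ from the BCS law to Eq. (25), with the crossover given by Eq. (22).

The error estimates refer to Eqs. (2) and (6). These equations use normal-state polarization and Fermi-surface kinematics and omit vertex corrections, which we have not bounded. Such corrections can renormalize $u$ and $\delta_i$, and the prefactor in Eq. (25) is sensitive to this. That equation also requires exponentially small $\delta_\sigma$. A first-order magnetic transition [17] or phase separation [18] could end the uniform phase earlier, in which case Eqs. (17) and (22) apply up to that point.
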